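# A short proof of Matsumoto's theorem on asymptotic continuous orbit equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsumoto characterized asymptotic continuous orbit equivalence and asymptotic conjugacy of irreducible Smale spaces by their groupoids and by their Ruelle algebras. His proof rests on essential freeness and on Renault's reconstruction theorem. We give a direct proof of both characterizations that uses neither. The groupoid isomorphism is given by an explicit formula, and one identity, for $a^*fa$, shows that it is well defined, open and invertible.

## 1. The theorems

### Groupoid and algebra

Let $(X,\phi)$ be a Smale space, and give
$$G^a_\phi=\{(x,z):\operatorname{dist}(\phi^kx,\phi^kz)\to0\text{ as }|k|\to\infty\}$$
its usual inductive limit topology. The main proof uses only the following standard fact [P, PS], which is already needed to state the theorems.

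> **(E)** $G^a_\phi$ is a locally compact Hausdorff étale equivalence relation on the compact metric space $X$, and $\phi\times\phi$ is a homeomorphism of $G^a_\phi$.

The set $X\times\mathbb Z\times X$ is a groupoid with $r(x,n,z)=x$, $s(x,n,z)=z$ and $(x,n,z)(z,m,w)=(x,n+m,w)$. Its subgroupoid
$$G=G^a_\phi\rtimes\mathbb Z=\{(x,n,z):(\phi^nx,z)\in G^a_\phi\}$$
is topologized so that $(x,n,z)\mapsto((\phi^nx,z),n)$ is a homeomorphism onto $G^a_\phi\times\mathbb Z$. It is étale, so it has a basis of open *bisections*, that is, sets on which $r$ and $s$ are injective. We identify $X$ with the compact open set of units $(x,0,x)$. A *cocycle* is a continuous homomorphism into $\mathbb Z$. An example is $\deg(x,n,z)=n$.

The space $C_c(G)$ is a $*$-algebra containing $C(X)$, with
$$(ab)(\gamma)=\sum_{\sigma\tau=\gamma}a(\sigma)b(\tau),\qquad a^*(\gamma)=\overline{a(\gamma^{-1})}.$$
It acts by left multiplication on the Hilbert $C(X)$-module $\ell^2(G)$, the completion of $C_c(G)$ in the norm
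$$\|\xi\|_2=\sup_{z\in X}\Big(\sum_{s(\gamma)=z}|\xi(\gamma)|^2\Big)^{1/2}.$$
The *asymptotic Ruelle algebra* $\mathcal R_\phi$ is the closure of $C_c(G)$ in the operator norm. For a cocycle $c$ on $G$ and $t\in\mathbb R/\mathbb Z$, let $U_t(c)$ be pointwise multiplication by $e^{2\pi itc}$ on $\ell^2(G)$, and put $\alpha^c_t=\operatorname{Ad}U_t(c)$. The dual action is $\rho^\phi=\alpha^{\deg}$.

Throughout, $(Y,\psi)$ is a second Smale space and $H=G^a_\psi\rtimes\mathbb Z$.

### Orbit equivalence

For $c_1:X\to\mathbb Z$, let $c_1^n$ ($n\in\mathbb Z$) be its Birkhoff sums. They are determined by $c_1^1=c_1$ and $c_1^{n+m}(x)=c_1^n(x)+c_1^m(\phi^nx)$.

**Definition** ([M1, Definitions 3.2 and 6.1]). An *asymptotic continuous orbit equivalence* consists of a homeomorphism $h:X\to Y$, continuous functions $c_1:X\to\mathbb Z$ and $c_2:Y\to\mathbb Z$, and cocycles $d_1$ on $G^a_\phi$ and $d_2$ on $G^a_\psi$. For all $n\in\mathbb Z$, $x\in X$ and $(x,z)\in G^a_\phi$ one requires:

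- **(A0)** $c_1^n(x)+d_1(\phi^nx,\phi^nz)=c_1^n(z)+d_1(x,z)$;
- **(A1)** $x\mapsto(\psi^{c_1^n(x)}hx,\ h\phi^nx)$ is a continuous map $X\to G^a_\psi$;
- **(A2)** $(x,z)\mapsto(\psi^{d_1(x,z)}hx,\ hz)$ is a continuous map $G^a_\phi\to G^a_\psi$;
- **(A3)** $c_2^{c_1^n(x)}(hx)+d_2(\psi^{c_1^n(x)}hx,\ h\phi^nx)=n$;
- **(A4)** $c_2^{d_1(x,z)}(hx)+d_2(\psi^{d_1(x,z)}hx,\ hz)=0$.

One also requires the five mirror conditions, obtained by exchanging $(X,\phi,h,c_1,d_1)$ with $(Y,\psi,h^{-1},c_2,d_2)$. An *asymptotic conjugacy* is such an equivalence with $c_1,c_2\equiv1$ and $d_1,d_2\equiv0$.

**Theorem 1** ([M1, Theorem 1.1]). *The following are equivalent.*

1. *$(X,\phi)$ and $(Y,\psi)$ are asymptotically continuous orbit equivalent.*
2. *$G$ and $H$ are isomorphic as étale groupoids.*
3. *There are a $C^*$-isomorphism $\Phi:\mathcal R_\phi\to\mathcal R_\psi$ with $\Phi(C(X))=C(Y)$, and cocycles $c$ on $G$ and $c'$ on $H$, such that for all $t$*
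$$\Phi\circ\rho^\phi_t=\alpha^{c'}_t\circ\Phi,\qquad \Phi\circ\alpha^c_t=\rho^\psi_t\circ\Phi.\tag{1}$$

**Theorem 2** ([M1, Theorem 1.2]). *The following are equivalent.*

1. *$(X,\phi)$ and $(Y,\psi)$ are asymptotically conjugate.*
2. *Some isomorphism $G\to H$ of étale groupoids preserves $\deg$.*
3. *Some $C^*$-isomorphism $\Phi:\mathcal R_\phi\to\mathcal R_\psi$ satisfies $\Phi(C(X))=C(Y)$ and $\Phi\circ\rho^\phi_t=\rho^\psi_t\circ\Phi$ for all $t$.*

Matsumoto assumes that both spaces are irreducible and infinite. We need neither assumption.

## 2. Earlier proofs, and what is new

The substantial step is the passage from algebras to groupoids. In [M1], Matsumoto first shows that $G$ is essentially principal, using Baire's theorem and a lemma of Putnam and Spielberg. He then applies Renault's reconstruction theorem [R], which extends Kumjian's [K]. That theorem attaches a partial homeomorphism to every normalizer of $C(X)$, forms the Weyl groupoid of their germs, and identifies it with $G$. Theorem 2 requires a further argument, using the implementing unitary and the fact that $C(X)$ is maximal abelian [M1, Proposition 6.3].

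Matsumoto later simplified the definition [M3], and Hou and Qiang extended the theory to expansive systems [HQ]. The passage to groupoids also follows from the graded reconstruction theorem of Carlsen, Ruiz, Sims and Tomforde [CRST, Theorem 6.2]; see also [BFPR]. That route needs no irreducibility, but it constructs an extended Weyl groupoid. Every earlier proof I know goes through such a reconstruction theorem.

**What is new** is a proof that reconstructs nothing. Condition (1) already tells us what the groupoid isomorphism must be, and we verify that formula directly.

- No Weyl groupoid, germs, essential freeness, maximal abelianness or amenability are used.
- Beyond (E), the only tools are Gelfand duality, Urysohn's lemma and dominated convergence.
- Theorems 1 and 2 come from the same argument.

Some ingredients are borrowed. Comparing point masses in identity (6) below is a device from Renault's analysis of normalizers [R, §4]. Gradings are used to control isotropy in [CRST]. The translation between orbit equivalences and groupoid maps in §§3.1–3.2 is Matsumoto's, arranged so that both directions are proved at once.

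Section 3 is the complete proof. Section 4 contains two complements on which it does not depend.

## 3. The proof

### 3.1. Fixing the data

Every arrow of $G$ factors as
$$(x,n,z)=(x,n,\phi^nx)\,(\phi^nx,0,z),\tag{2}$$
and both factors depend continuously on the arrow.

**Lemma 3.** *Cocycles $c$ on $G$ correspond bijectively to pairs $(c_1,d_1)$ as in the Definition that satisfy (A0), by*
$$c(x,n,z)=c_1^n(x)+d_1(\phi^nx,z).\tag{3}$$

*Proof.* Given $c$, put $c_1(x)=c(x,1,\phi x)$ and $d_1(x,z)=c(x,0,z)$. Additivity gives $c(x,n,\phi^nx)=c_1^n(x)$, and then (2) gives (3).

Conversely, for any continuous $c_1$ and any cocycle $d_1$, formula (3) defines a continuous function $c$, from which the pair is recovered in this way. For composable arrows, with $u=\phi^nx$,
$$c(x,n+m,w)-c(x,n,z)-c(z,m,w)=c_1^m(u)+d_1(\phi^mu,\phi^mz)-c_1^m(z)-d_1(u,z).$$
So $c$ is additive exactly when (A0) holds. ∎

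Fix a homeomorphism $h:X\to Y$ and cocycles $c$ on $G$ and $c'$ on $H$. Let $(c_1,d_1)$ and $(c_2,d_2)$ be the corresponding pairs. Define homomorphisms $F:G\to Y\times\mathbb Z\times Y$ and $F':H\to X\times\mathbb Z\times X$ by
$$F(x,n,z)=(hx,\ c(x,n,z),\ hz),\qquad F'(y,m,w)=(h^{-1}y,\ c'(y,m,w),\ h^{-1}w).$$

**Proposition 4.** *For each triple $(h,c,c')$, the following are equivalent.*

- **(a)** *$(h,c_1,c_2,d_1,d_2)$ is an asymptotic continuous orbit equivalence.*
- **(b)** *$F$ and $F'$ are mutually inverse homeomorphisms between $G$ and $H$.*
- **(c)** *Some $C^*$-isomorphism $\Phi:\mathcal R_\phi\to\mathcal R_\psi$ satisfies (1) and $\Phi(f)=f\circ h^{-1}$ for $f\in C(X)$.*

**The proposition implies Theorems 1 and 2.** By Lemma 3, every asymptotic continuous orbit equivalence comes from a triple. Every isomorphism $G\to H$ has the form in (b): take $h$ to be its restriction to the units, and $c,c'$ to be the middle coordinates of the isomorphism and its inverse. By Gelfand duality, every $\Phi$ with $\Phi(C(X))=C(Y)$ restricts to $f\mapsto f\circ h^{-1}$ for some homeomorphism $h$. This gives Theorem 1. Theorem 2 is the case $c=\deg$, $c'=\deg$, which corresponds under (3) to $c_1,c_2\equiv1$ and $d_1,d_2\equiv0$.

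### 3.2. Proof that (a) ⇔ (b)

Condition (A0) and its mirror hold by Lemma 3. On the two kinds of arrow appearing in (2),
$$F(x,n,\phi^nx)=(hx,\ c_1^n(x),\ h\phi^nx),\qquad F(x,0,z)=(hx,\ d_1(x,z),\ hz).\tag{4}$$
By the definition of $H$ and its topology, (A1) and (A2) say that these triples lie in $H$ and depend continuously on $x\in X$ and on $(x,z)\in G^a_\phi$, respectively. By (2), this means that $F$ is a continuous map $G\to H$. The mirror conditions say that $F'$ is a continuous map $H\to G$.

Assume this. By (3), the left sides of (A3) and (A4) are the values of $c'$ on the two triples in (4). So (A3) and (A4) say that $F'F$ fixes both kinds of arrow, which by (2) means $F'F=\mathrm{id}_G$. The mirror conditions say $FF'=\mathrm{id}_H$. ∎

### 3.3. Proof that (b) ⇔ (c)

Applying $a\in C_c(G)$ to the vector $1_X\in\ell^2(G)$ gives $\|a\|_\infty\le\|a\|_2\le\|a\|$. By passing to limits, every $a\in\mathcal R_\phi$ therefore defines a continuous function on $G$, still written $a$, with $\|a\|_2\le\|a\|$. We set $a(x,n,z)=0$ for triples outside $G$. For $f\in C(X)$ and any cocycle $c$,
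$$(\alpha^c_ta)(\gamma)=e^{2\pi itc(\gamma)}a(\gamma),\tag{5}$$
$$(a^*fa)(z,0,z)=\sum_{x\in X,\ n\in\mathbb Z}|a(x,n,z)|^2f(x).\tag{6}$$
For $a\in C_c(G)$, identity (5) follows from $c(\sigma\tau)-c(\tau)=c(\sigma)$, and (6) is the convolution formula. Both extend to $\mathcal R_\phi$ by the norm inequalities. The same statements hold for $H$.

**(b) ⇒ (c).** The groupoid isomorphism $F$ induces a $C^*$-isomorphism with $\Phi(a)=a\circ F'$ on $C_c(G)$, and $\Phi(f)=f\circ h^{-1}$ on $C(X)$. Since $\deg\circ F'=c'$ and $c\circ F'=\deg$, identity (5) gives (1).

**(c) ⇒ (b).** Let $a\in C_c(G)$ vanish outside an open bisection on which $\deg$ and $c$ are constant, with values $n$ and $m$. By Urysohn's lemma, the sets $\{a\ne0\}$ for such $a$ form a basis of the topology of $G$. Put $b=\Phi(a)$.

By (1) and (5), $\rho^\psi_t(b)=e^{2\pi imt}b$ and $\alpha^{c'}_t(b)=e^{2\pi int}b$ for all $t$. Applying (5) on $H$, we get
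$$\deg=m\quad\text{and}\quad c'=n\qquad\text{on the open set }\{b\ne0\}\subset H.\tag{7}$$

Let $f\in C(X)$. If $\sigma,\tau$ lie in one bisection and $\sigma^{-1}\tau$ is defined, then $\sigma=\tau$. Hence $a^*fa$ vanishes off the units and lies in $C(X)$. Applying $\Phi$ gives
$$b^*(f\circ h^{-1})\,b=(a^*fa)\circ h^{-1}.$$
Evaluate this at the unit $hz$. By (6) and (7),
$$\sum_{x\in X}|b(hx,m,hz)|^2f(x)=\sum_{x\in X}|a(x,n,z)|^2f(x).$$
The coefficients on both sides are summable. Letting $f$ decrease pointwise to the indicator function of a single point, we obtain
$$|b(hx,m,hz)|=|a(x,n,z)|\qquad\text{for all }x,z\in X.\tag{8}$$

By (7) and (8), $F$ maps the basic open set $\{a\ne0\}$ onto the open set $\{b\ne0\}\subset H$. Thus $F$ takes values in $H$ and is an open map. Since $c'=n$ on $\{b\ne0\}$, we also have $F'F=\mathrm{id}_G$.

Hypothesis (c) is symmetric under exchanging $(\Phi,h,c)$ with $(\Phi^{-1},h^{-1},c')$. So $F'$ is an open map $H\to G$ and $FF'=\mathrm{id}_H$. Mutually inverse open maps are homeomorphisms. ∎

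This completes the proof of Proposition 4, and so of Theorems 1 and 2.

## 4. Two complements

### 4.1. Omitting the circle actions

For infinite irreducible spaces, Matsumoto's appeal to Renault's theorem gives slightly more than Theorem 1 states: condition (1) may be omitted. The same identity recovers this as well.

**Proposition 5.** *Suppose both Smale spaces are infinite and irreducible. If a $C^*$-isomorphism $\Phi:\mathcal R_\phi\to\mathcal R_\psi$ satisfies $\Phi(C(X))=C(Y)$, then $G\cong H$.*

*Proof.* Call $z$ *free* if $(z,n,z)\in G$ only for $n=0$. An arrow with free source is determined by its range and source.

*Free points are dense.* By irreducibility and Baire's theorem, the points $z$ whose forward orbit enters every nonempty open set infinitely often are dense. Suppose $(z,n,z)\in G$ for such a $z$. Then $\operatorname{dist}(\phi^n\phi^kz,\phi^kz)\to0$, and every point is a subsequential limit of $(\phi^kz)_{k\ge0}$, so $\phi^n=\mathrm{id}$. Smale spaces are expansive [P], and a compact space with an expansive homeomorphism of finite order is finite. Hence $n=0$. The same argument applies to $Y$.

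*Lifts are unique.* Write $\Phi(f)=f\circ h^{-1}$ on $C(X)$. A *lift* of $h$ is a continuous map from an open subset of $G$ to $H$ of the form $(x,n,z)\mapsto(hx,\ast,hz)$. The set where two lifts are defined and differ is open. Its image under $h\circ s$ is open and contains no free point, so it is empty. The same holds for lifts of $h^{-1}$, $\mathrm{id}_X$ and $\mathrm{id}_Y$.

*Lifts exist locally.* Given $\gamma\in G$, choose $a\in C_c(G)$ such that $W=\{a\ne0\}$ is a bisection containing $\gamma$, and put $b=\Phi(a)$. Without (7), the derivation of (8) gives
$$\sum_m|b(hx,m,hz)|^2=\sum_n|a(x,n,z)|^2.$$
So there is an open bisection $V\subset\{b\neq0\}$ with $h(s(\gamma))\in s(V)$. Moreover, every arrow of $V$ has the form $(hx,\ast,hz)$ for some $(x,\ast,z)\in W$. Since $s$ is injective on $W$, the map $(s|_V)^{-1}\circ h\circ s$ is a lift on a neighbourhood of $\gamma$ in $W$.

The local lifts glue to a lift $F:G\to H$, and likewise $h^{-1}$ has a lift $F':H\to G$. The two composites lift identity maps, so they are identities. Finally, the composable pairs with $F(\sigma\tau)\ne F(\sigma)F(\tau)$ form an open set. Its image under the local homeomorphism $(\sigma,\tau)\mapsto h(s(\tau))$ contains no free point, so it is empty. ∎

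### 4.2. Asymptotic conjugacy is conjugacy

Matsumoto proved the next statement for irreducible shifts of finite type [M2] and asked whether it holds for all irreducible Smale spaces [M1, §11]. I know of no published answer. A limiting argument of the kind familiar from structural stability gives one.

**Proposition 6.** *The conditions of Theorem 2 hold if and only if $(X,\phi)$ and $(Y,\psi)$ are topologically conjugate.*

*Proof.* A conjugacy is an asymptotic conjugacy, as noted in [M1, §11]. Conversely, let $h$ be an asymptotic conjugacy.

By definition, $G^a_\psi$ is the inductive limit of an increasing sequence of sets $G^{a,K}_\psi\subset Y\times Y$. For $(y,w)\in G^{a,K}_\psi$, the points $\psi^{-K}y$ and $\psi^{-K}w$ lie in one local unstable set, and $\psi^{-1}$ contracts these sets by a fixed factor $\lambda<1$. By (A1), the set $\{(\psi hx,h\phi x):x\in X\}$ is compact in $G^a_\psi$, so it lies in a single $G^{a,K}_\psi$. Hence there is a constant $C$ with
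$$\operatorname{dist}(\psi^{-j}\psi hx,\ \psi^{-j}h\phi x)\le C\lambda^j\qquad(x\in X,\ j\ge0).$$

Put $h_k=\psi^{-k}h\phi^k$. Taking $j=k+1$ and replacing $x$ by $\phi^kx$ gives $\operatorname{dist}(h_kx,h_{k+1}x)\le C\lambda^{k+1}$. So $h_k$ converges uniformly to a continuous map $h_\infty$. By the mirror condition, $h_k^{-1}=\phi^{-k}h^{-1}\psi^k$ also converges uniformly, and its limit is therefore inverse to $h_\infty$. Letting $k\to\infty$ in $h_k\phi=\psi h_{k+1}$ gives $h_\infty\phi=\psi h_\infty$. ∎
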